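\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wA}{\widehat{A}}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\wR}{\widetilde{R}}
\newcommand{\lr}{\longrightarrow}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}

\title{Surfaces with $p_g=q=2$, $K^2=8$ and ample cotangent bundle}
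\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that there are surfaces with $p_g=q=2$ and $K^2=8$ whose cotangent bundle is ample, and that they have two moduli. Their Euler number, $4$, is the smallest possible for a surface with ample cotangent bundle which is not a ball quotient. It follows that every admissible pair of Chern numbers of signature zero is attained by a surface with ample cotangent bundle. We also obtain a two-dimensional family with ample cotangent bundle and $(c_1^2,\,c_2)=(60,\,24)$.
\end{abstract}

\section{Introduction}

Minimal surfaces of general type with $p_g=q=2$ satisfy $4\le K^2\le 9$. Penegini and Polizzi \cite{PP13} described those with $K^2=6$ and Albanese map of degree $2$, and Du, Jiang and Zhang \cite{DJZ23} completed the classification for $K^2\le 6$. The remaining range $K^2\ge 7$ is exactly the range $c_1^2>c_2$, in which the Chern numbers allow the cotangent bundle to be ample \cite{FL83}.

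However, ampleness fails for every surface in this range listed in \cite[Table 1]{PPi24}. The surfaces with $K^2=7$ of \cite{Ri18} and \cite{PiPo17}, and the two rigid surfaces with $K^2=8$ of \cite{PRR20}, contain elliptic curves. The others are quotients of the bidisk, see \cite{Pe11}. More generally, the only surfaces with $\chi(\oo_S)=1$ for which we have found ampleness of $\Omega^1_S$ established in the literature are the ball quotients \cite{Mi83}, and these are rigid. For the geography of surfaces with ample cotangent bundle we refer to Debarre \cite{De05} and to Conduch\'e and Palmieri \cite{CP05}, who point out how few examples with $c_1^2\ge 2c_2$ were available.

The main result of this paper is the following.

\begin{theoA}[see Theorem \ref{thm.A}]
There exist minimal surfaces of general type with $p_g=q=2$, $K^2=8$ and ample cotangent bundle. One of them is a finite quadruple cover of the Jacobian of the curve $y^2=x^5-1$, the covering map being the Albanese map.
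\end{theoA}

The universal cover of such a surface is not the bidisk, since the cotangent bundle of a bidisk quotient splits, after an \'etale cover, into line bundles of self-intersection zero. Surfaces with $\chi(\oo_S)=1$ and $K^2=8$ not uniformized by the bidisk were first found in \cite{PRR20}; an example with $p_g=0$ is given in \cite{Sz26}.

The second result concerns moduli and geography.

\begin{theoB}[see Theorem \ref{thm.B}] \leavevmode
\begin{itemize}
\item[$\boldsymbol{(i)}$] The moduli space of surfaces with $p_g=q=2$, $K^2=8$ has a generically smooth irreducible component of dimension $2$ whose general member has ample cotangent bundle.
\item[$\boldsymbol{(ii)}$] Among surfaces with ample cotangent bundle, the least Euler number of a non-rigid one, and of one which is not a ball quotient, is $4$.
\item[$\boldsymbol{(iii)}$] The pairs $(c_1^2,\,c_2)$ of surfaces with ample cotangent bundle and signature zero are exactly the pairs $(8n,\,4n)$, $n\ge 1$.
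\item[$\boldsymbol{(iv)}$] There is a family, with two moduli, of surfaces with ample cotangent bundle and $c_1^2=60$, $c_2=24$.
\end{itemize}
\end{theoB}

These are existence results. We do not obtain the classification of surfaces with $p_g=q=2$ and $K^2\ge 7$.

Our starting point is an abelian surface $A$ containing two curves of genus $2$ with $C_1C_2=3$, so that addition is a triple cover $C_1\times C_2\to A$. We apply to it the trigonal construction of Recillas \cite{Re74}, which was extended to higher dimension by Casnati \cite{Ca98}. The resulting quadruple cover $S\to A$ has the same Chern numbers as $C_1\times C_2$. The Prym differentials of $C_1$ and $C_2$ give two twisted $1$-forms on $S$, which make the cotangent bundle of an \'etale cover globally generated. As in \cite{De05}, ampleness then amounts to the finiteness of a Gauss map. We prove this finiteness by studying the curves of small canonical degree on $S$.

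Section \ref{sec.ab} collects the facts about $A$ and exhibits an explicit example. In Section \ref{sec.S} we construct $S$ and prove Theorem A. Section \ref{sec.mod} contains the deformation theory and the proof of Theorem B.

\bigskip
\textbf{Notation and conventions.} The ground field is $\CC$, and surfaces are smooth and projective. Numerical equivalence is written $\equiv$. For an abelian surface $A$ we put $\wA=\Pic^0(A)$ and identify all tangent spaces with $T_oA$; a divisor $D$ defines the usual homomorphism $\phi_D\colon A\to\wA$. Projective spaces and projective bundles parameterize lines.

A $2$-torsion line bundle $\eta$ on a variety $Y$ determines a rank one local system $\QQ_\eta$, whose cohomology carries a rational Hodge structure. If $C$ has genus $2$ and $\eta$ is non-trivial, then $\omega_C\otimes\eta=\oo_C(P+P')$ for two distinct Weierstrass points $P$, $P'$. In this case the cohomology of $\QQ_\eta$ is concentrated in degree $1$. It equals $H^1(E,\,\QQ)$, where the \emph{Prym curve} $E$ of $(C,\,\eta)$ is the double cover of $\PP^1$ branched at the images of the other four Weierstrass points \cite{Mu74}.

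We use without comment the standard properties of ample vector bundles \cite[Section 6.1]{La04}. Ampleness passes to quotients and direct sums, it is open in families, and it can be tested after a finite surjective pullback.

\section{Abelian surfaces with two genus $2$ curves meeting in three points} \label{sec.ab}

\begin{definition}
A \emph{trigonal datum} $(A,\,C_1,\,C_2,\,\mQ)$ consists of an abelian surface $A$, two smooth curves $C_1,\,C_2\subset A$ of genus $2$ with $C_1C_2=3$, and a non-trivial $\mQ\in\wA[2]$.
\end{definition}

Each $C_i$ is a principal polarization, $A$ is its Jacobian, and the restriction $\wA\to\Pic^0(C_i)$ is an isomorphism. We use the same symbol for an element of $\wA$ and for its restrictions to the $C_i$. Put $H=C_1+C_2$, so that $H^2=10$ and $HC_i=5$. Let $X=C_1\times C_2$, with projections $p_1,\,p_2$, and let
\[
f\colon X\lr A,\qquad f(x_1,\,x_2)=x_1+x_2 .
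\]
The Gauss map $C_i\to\PP(T_oA)=\PP^1$ is the hyperelliptic double cover.

\begin{proposition} \label{prop.f}
The map $f$ is finite of degree $3$. Its ramification divisor is the reduced curve $R_X=C_1\times_{\PP^1}C_2$, and $f_*R_X\equiv 2H$. At a point of $R_X$ the image of $df$ is the common tangent line of $C_1$ and $C_2$, and the kernel of $df$ projects isomorphically onto the tangent lines of both factors.
\end{proposition}
\begin{proof}
The fibre over $z$ is $C_1\cap(z-C_2)$. These two irreducible curves are numerically distinct and have intersection number $3$, which gives the first claim. The differential of $f$ is the sum of the inclusions of the two tangent lines, whence the description of $R_X$ and of $df$. The fibre product is finite, flat and generically \'etale over $\PP^1$, so it is reduced. Finally $f_*R_X\equiv f_*K_X\equiv 2C_1+2C_2$.
\end{proof}

Let $\Nm\colon\Pic(X)\to\Pic(A)$ be the norm of $f$, and define
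\[
\mQ_i=\Nm(p_i^*\mQ)\in\wA[2],\qquad \mE=p_1^*\mQ_2\otimes p_2^*\mQ_1 .
\]

\begin{proposition} \label{prop.norm}
We have $\mQ_1=\phi_{C_2}\phi_{C_1}^{-1}(\mQ)$ and $\mQ_2=\phi_{C_1}\phi_{C_2}^{-1}(\mQ)$. These line bundles are non-trivial and distinct, and $\mQ_1\otimes\mQ_2=\mQ$. Moreover
\begin{equation} \label{eq.E}
\mE\otimes f^*\mQ_i=p_i^*\mQ,\qquad \Nm\mE=\oo_A .
\end{equation}
\end{proposition}
\begin{proof}
The norm of $p_1^*\oo_{C_1}(x-x')$ is $\oo_A((C_2+x)-(C_2+x'))=\phi_{C_2}(x'-x)$. The restriction $\wA\to\Pic^0(C_1)=A$ equals $-\phi_{C_1}^{-1}$, see \cite[Lemma 11.3.1]{BL04}. This gives the formula for $\mQ_1$, and that for $\mQ_2$ follows by symmetry. In particular both are non-trivial.

For $\eta\in\wA$ we have $f^*\eta=p_1^*\eta\otimes p_2^*\eta$. Hence $\mQ_1\otimes\mQ_2=\Nm f^*\mQ=\mQ^3=\mQ$, so $\mQ_1\ne\mQ_2$, and the first equality in \eqref{eq.E} follows. Taking norms in it we get $\Nm\mE=\mQ_1^{-2}=\oo_A$.
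\end{proof}

Let $\psi_i$ be a generator of $H^0(C_i,\,\omega_{C_i}\otimes\mQ)$. It vanishes at two Weierstrass points, and we denote by $\Sigma_i\subset\PP(T_oA)$ the set of their two tangent directions. Thus $\psi_i(x)=0$ if and only if the tangent direction of $C_i$ at $x$ lies in $\Sigma_i$. Let $E$ and $E'$ be the Prym curves of $(C_1,\,\mQ_2)$ and $(C_2,\,\mQ_1)$.

\begin{definition} \label{def.good}
A trigonal datum is \emph{good} if
\begin{itemize}
\item[$\boldsymbol{(a)}$] $A$ is simple and has Picard number $2$;
\item[$\boldsymbol{(b)}$] $E$ has no complex multiplication;
\item[$\boldsymbol{(c)}$] $\Sigma_1\cap\Sigma_2=\emptyset$.
\end{itemize}
\end{definition}

\begin{proposition} \label{prop.example}
The Jacobian $A$ of the curve $C\colon y^2=x^5-1$ carries a good trigonal datum.
\end{proposition}
\begin{proof}
Let $\zeta=e^{2\pi i/5}$ act on $C$ by $x\mapsto\zeta x$. It is classical that $A$ is simple, with $\mathrm{End}(A)=\ZZ[\zeta]$ and Rosati involution given by complex conjugation. So $\NS(A)$ is identified with $\ZZ[\varphi]$, where $\varphi=\zeta+\zeta^{-1}$ satisfies $\varphi^2+\varphi=1$. This gives $(a)$.

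Embed $C_1=C$ in $A$ by $P\mapsto[P-\infty]$. As $\varphi$ is an automorphism of $A$, the curve $C_2=\varphi(C_1)$ is smooth of genus $2$, and $\phi_{C_2}=\phi_{C_1}\circ\varphi^{-2}$. Therefore
\[
C_1C_2=\mathrm{Tr}_{\QQ(\sqrt5)/\QQ}(\varphi^{-2})=3 .
\]
Put $P_j=(\zeta^j,\,0)$ and $w=[P_0-\infty]\in A[2]$. Identifying $\wA$ with $\Pic^0(C_1)=A$, we choose
\[
\mQ=\varphi(w)=[P_1+P_4-2\infty].
\]
Since $\varphi^3\equiv 1 \pmod 2$, Proposition \ref{prop.norm} gives $\mQ_2=\varphi^3(w)=w$. So $E$ is the curve $y^2=x^4+x^3+x^2+x+1$. The invariants of this quartic are $I=10$ and $J=25$, hence
\[
j(E)=1728\cdot\frac{4I^3}{4I^3-J^2}=2048 .
\]
This is not among the thirteen rational $j$-invariants of curves with complex multiplication \cite[Appendix A]{Si94}, so $(b)$ holds.

In the coordinates $dx/y$, $x\,dx/y$ on $T_oA$, the tangent direction of $C_1$ at $(x,\,y)$ is $[1:x]$, so $\Sigma_1=\{\zeta,\,\zeta^4\}$. The differential of $\varphi$ multiplies $x$ by $\mu=(\zeta^2+\zeta^{-2})/(\zeta+\zeta^{-1})$. Hence the tangent directions of $C_2$ at its Weierstrass points are $\infty$ and the five numbers $\mu\zeta^j$. Since $|\mu|\neq 1$, condition $(c)$ holds.
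\end{proof}

\section{Surfaces with $p_g=q=2$, $K^2=8$ and ample cotangent bundle} \label{sec.S}

Fix a trigonal datum. Choose an isomorphism $\mE^2\cong\oo_X$ and, using \eqref{eq.E}, an isomorphism $\Nm\mE\cong\oo_A$ compatible with it. We call \emph{sign} a local section $s$ of $\mE$, or an element of a fibre, such that $s^2=1$.

Let $U\subset A$ be the complement of the branch curve of $f$. Consider the pairs $(z,\,s)$, where $z\in U$ and $s$ is a choice of a sign $s(x)$ at each of the three points $x\in f^{-1}(z)$, with product $1$ in $(\Nm\mE)_z$. They form an \'etale cover of $U$ of degree $4$. We define
\[
\alpha\colon S\lr A
\]
to be the normalization of $A$ in this cover.

\begin{proposition} \label{prop.local}
Every point of $A$ has an analytic neighbourhood $V$ such that
\begin{equation} \label{eq.local}
\alpha^{-1}(V)\cong V\sqcup f^{-1}(V)
\end{equation}
over $V$. In particular $S$ is smooth. Moreover, for $\FF=\QQ$ and $\FF=\Omega^p$ there are isomorphisms
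\begin{equation} \label{eq.split}
\alpha^*+T\colon\ \FF_A\oplus f_*(\FF_X\otimes_{\QQ}\QQ_{\mE})\stackrel{\sim}{\lr}\alpha_*\FF_S ,
\end{equation}
compatible with the inclusion $\QQ\subset\oo$ and with exterior differentiation.
\end{proposition}
\begin{proof}
If $V$ is a small ball, there is a sign $s_0$ on $f^{-1}(V)$. Its norm is a constant $\pm1$, and since $\deg f$ is odd we can assume that it is $1$. Over $z\in V\cap U$ the four admissible choices are $s_0$ and, for each $x\in f^{-1}(z)$, the choice which agrees with $s_0$ at $x$ only. This gives \eqref{eq.local} over $V\cap U$, and hence over $V$ by uniqueness of the normalization.

For a section $\psi$ of $f_*(\FF_X\otimes\QQ_\mE)$ we set, over $U$,
\[
(T\psi)(z,\,s)=\sum_{x\in f^{-1}(z)}s(x)\,\psi(x).
\]
Trivialize $\mE$ by $s_0$ and write $\tr$ for the trace of $f$. On the two pieces of \eqref{eq.local} we have
\begin{equation} \label{eq.T}
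T\psi=(\tr\psi,\ \ 2\psi-f^*\tr\psi).
\end{equation}
So $T$ extends to all of $A$, with the stated compatibilities. The inverse of \eqref{eq.split} sends $(g,\,h)$ to $(\omega,\,\psi)$, where $4\omega=g+\tr h$ and $2\psi=h+f^*(g-2\omega)$.
\end{proof}

Twisting \eqref{eq.split} by $\eta\in\wA[2]$ we obtain an isomorphism of Hodge structures
\begin{equation} \label{eq.coh}
H^*(S,\,\QQ_{\alpha^*\eta})\cong H^*(A,\,\QQ_\eta)\ \oplus\ H^*(C_1,\,\QQ_{\mQ_2\otimes\eta})\otimes H^*(C_2,\,\QQ_{\mQ_1\otimes\eta}).
\end{equation}

\begin{proposition} \label{prop.inv}
The surface $S$ is connected, with $K_S$ ample, $p_g=q=2$, $K_S^2=8$ and $c_2=4$. Its Albanese map is $\alpha$.
\end{proposition}
\begin{proof}
For trivial $\eta$, the second summand in \eqref{eq.coh} is $H^1(E,\,\QQ)\otimes H^1(E',\,\QQ)$, placed in degree $2$. So $S$ is connected, $p_g=q=2$ and $c_2=4$, and Noether's formula gives $K_S^2=8$. Being finite over $A$, the surface $S$ contains no rational curves. Hence it is minimal of general type and $K_S$ is ample.

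The isogeny $\mathrm{Alb}(S)\to A$ has degree dividing $4$. If it were not an isomorphism, $\alpha^*\eta$ would be trivial for some non-trivial $\eta\in\wA[2]$. Then \eqref{eq.coh} in degree $0$ would give $\mQ_1=\eta=\mQ_2$, against Proposition \ref{prop.norm}.
\end{proof}

Let $R\in|K_S|$ be the ramification divisor of $\alpha$. By \eqref{eq.local} it is locally isomorphic to $R_X$ over $A$. These local isomorphisms glue, because $R_X$ is reduced and each fibre of $f$ contains at most one ramification point. So $R\cong R_X$ and
\[
\alpha_*K_S\equiv 2H .
\]
At $p\in R$ the differential $d\alpha_p$ has rank $1$; we denote its kernel by $\kappa_p$ and its image by $\ell(p)$. By Proposition \ref{prop.f}, the morphism $\ell\colon R\to\PP(T_oA)$ is finite of degree $4$. In particular it is surjective on each component of $R$.

The image of $\alpha^*\Omega^1_A|_R$ in $\Omega^1_S|_R$ is a line subbundle, isomorphic to $\ell^*\oo(1)$. So, if $\omega$ is a non-zero $1$-form on $A$ with kernel $\CC u$, the zero scheme $Z_\omega$ of $\alpha^*\omega$ is the fibre $\ell^{-1}([u])$. Thus
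\begin{equation} \label{eq.Z}
\mathrm{length}\,Z_\omega=4,\qquad h^0(R,\,\oo_R(Z_\omega))\ge 2 .
\end{equation}

By \eqref{eq.E} we can define two twisted $1$-forms
\[
\theta_i=T(p_i^*\psi_i)\in H^0(S,\,\Omega^1_S\otimes\alpha^*\mQ_i),\qquad i=1,\,2 .
\]
Formula \eqref{eq.T} shows that $\theta_i$ coincides with $2p_i^*\psi_i$ on $\kappa_p$. By Proposition \ref{prop.f} it follows that, for $p\in R$,
\begin{equation} \label{eq.theta}
\theta_i|_{\kappa_p}=0\quad\Longleftrightarrow\quad \ell(p)\in\Sigma_i .
\end{equation}

Let $\pi\colon\wS\to S$ be the connected \'etale $(\ZZ/2\ZZ)^2$-cover which trivializes $\alpha^*\mQ_1$ and $\alpha^*\mQ_2$, and put $\tilde\alpha=\alpha\circ\pi$ and $\wR=\pi^*R$. The $\theta_i$ become holomorphic $1$-forms on $\wS$. The Galois group $G$ has generators $g_1,\,g_2$, where $g_i$ changes the sign of $\theta_i$ and fixes the other form.

\emph{For the rest of this section the datum is assumed to be good.}

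\begin{proposition} \label{prop.NS}
The element $g_1g_2$ acts trivially on $\NS(\wS)_\QQ$. Moreover
\[
\NS(S)_\QQ=\alpha^*\NS(A)_\QQ\oplus\QQ k,\qquad k=K_S-\tfrac12\alpha^*H ,
\]
where the sum is orthogonal and $k^2=K_Sk=-2$.
\end{proposition}
\begin{proof}
The $(-1)$-eigenspace of $g_1g_2$ in $H^2(\wS,\,\QQ)$ is the sum of the two spaces $H^2(S,\,\QQ_{\alpha^*\mQ_i})$. By \eqref{eq.coh}, each of them is the tensor product of $H^1(A,\,\QQ)$ with the first cohomology of an elliptic curve. Since $A$ is simple, they contain no non-zero Hodge classes.

The Hodge classes of $H^1(E,\,\QQ)\otimes H^1(E',\,\QQ)$ form the space $\mathrm{Hom}(E,\,E')_\QQ$, which has dimension at most $1$ by condition $(b)$. So $S$ has Picard number at most $3$. Finally $\alpha_*k\equiv0$, hence $k$ is orthogonal to $\alpha^*\NS(A)$ and $k^2=K_Sk=8-H^2=-2$.
\end{proof}

\begin{proposition} \label{prop.curves}
If $\Delta\subset S$ is an irreducible curve, then $K_S\Delta\ge 4$. If equality holds, then $2\Delta\equiv K_S$, and so $\Delta^2=2$.
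\end{proposition}
\begin{proof}
Assume $K_S\Delta\le 4$. The lattice $\ZZ C_1+\ZZ C_2$ has discriminant $-5$, which is squarefree, so it equals $\NS(A)$. Hence we can write
\[
\alpha_*\Delta\equiv xC_1+yC_2,\qquad \Delta\equiv\tfrac14\alpha^*\alpha_*\Delta+\tfrac{l}{2}\,k,
\]
with $x,\,y\in\ZZ$ and $l\in\QQ$. Then
\[
K_S\Delta=\tfrac52(x+y)-l,\qquad 2\Delta^2=x^2+3xy+y^2-l^2 .
\]
The second formula shows that $l\in\ZZ$, and then the first shows that $x+y$ is even. Write $x=m+n$ and $y=m-n$ with $m,\,n\in\ZZ$. We have $m\ge1$, because $H\cdot\alpha_*\Delta=10m$, and
\[
K_S\Delta=5m-l,\qquad 2\Delta^2=5m^2-n^2-l^2,\qquad (\alpha_*\Delta)^2=2(5m^2-n^2).
\]
Since $A$ is simple and $\alpha$ is finite, $p_a(\Delta)\ge2$. So $\Delta^2\ge 2-K_S\Delta\ge-2$, and
\[
5m-4\le l,\qquad l^2\le 5m^2+4 .
\]
This forces $m=1$ and $l\in\{1,\,2,\,3\}$. Moreover $|n|\le2$, since $(\alpha_*\Delta)^2\ge 0$. For $l=1,\,2,\,3$ the number $2p_a(\Delta)-2=K_S\Delta+\Delta^2$ equals, respectively,
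\[
6-\frac{n^2}{2},\qquad \frac{7-n^2}{2},\qquad -\frac{n^2}{2}.
\]
It must be a positive even integer, so $l=1$ and $n\in\{0,\,\pm2\}$.

If $n=\pm2$, then $p_a(\Delta)=3$ and $(\alpha_*\Delta)^2=2$. The class $\alpha_*\Delta$ is then primitive, so $\Delta$ maps birationally onto a curve of arithmetic genus $2$. This gives $p_a(\Delta)\le 2$, a contradiction. Therefore $n=0$ and $\Delta\equiv\frac14\alpha^*H+\frac12k=\frac12K_S$.
\end{proof}

Together with Propositions \ref{prop.example} and \ref{prop.inv}, the next result proves Theorem A.

\begin{theorem} \label{thm.A}
If $S$ is the surface associated with a good trigonal datum, then $\Omega^1_S$ is ample and $\Omega^1_{\wS}$ is globally generated.
\end{theorem}
\begin{proof}
Put $W=T_oA\oplus\CC^2$ and consider, for $p\in\wS$, the linear map
\[
(d\tilde\alpha,\,\theta_1,\,\theta_2)\colon T_p\wS\lr W .
\]
It is injective outside $\wR$, and it is injective along $\wR$ by \eqref{eq.theta} and condition $(c)$. So $\Omega^1_{\wS}$ is globally generated, and we regard $T_{\wS}$ as a subbundle of $W\otimes\oo_{\wS}$. This inclusion is $G$-equivariant, where $g_i$ acts on $W$ by changing the sign of the $i$-th coordinate of $\CC^2$.

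It remains to show that the Gauss map $\PP(T_{\wS})\to\PP(W)$ is finite. It embeds the fibres of $\PP(T_{\wS})\to\wS$. So, if it is not finite, there are an irreducible curve $\Gamma\subset\wS$ and a non-zero vector
\[
v=(u,\,c_1,\,c_2)\in W
\]
such that $v\in T_p\wS$ for all $p\in\Gamma$. For $g\in G$, the pair $(g\Gamma,\,gv)$ has the same property. Put $\Delta=\pi(\Gamma)$.

We first note that $u\ne0$. Otherwise $\Delta$ is a component of $R$ and $v$ spans the kernel of $d\tilde\alpha$ at every point of $\Gamma$. As $\ell(\Delta)$ contains $\Sigma_1$ and $\Sigma_2$, \eqref{eq.theta} would give $c_1=c_2=0$.

Choose $1$-forms $\omega,\,\omega'$ on $A$ with $\omega(u)=0$ and $\omega'(u)=1$, and put $Z=Z_\omega$. The vector $v$ is a section of $T_{\wS}|_\Gamma$, and contraction with it gives
\[
\tilde\alpha^*\omega=\iota_v\,\tilde\alpha^*(\omega'\wedge\omega)\quad\textrm{in }\ \Omega^1_{\wS}|_\Gamma .
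\]
The divisor of $\tilde\alpha^*(\omega'\wedge\omega)$ is $\wR$. Arguing in the same way for all $g\in G$, we get inclusions of schemes
\begin{equation} \label{eq.incl}
g\Gamma\cap\wR\ \subset\ \pi^{-1}(Z).
\end{equation}

Suppose that $gv\neq v$ and $p\in\Gamma\cap g\Gamma$. Then $v-gv$ is a non-zero vector in the kernel of $d\tilde\alpha_p$. So $p\in\wR$, and $\ell(\pi(p))=[u]$ by \eqref{eq.incl}. In particular there are only finitely many such points, that is
\begin{equation} \label{eq.distinct}
gv\ne v\quad\Longrightarrow\quad g\Gamma\neq\Gamma .
\end{equation}
We now distinguish two cases.

\medskip
\emph{Case 1: $c_1c_2\neq0$.} By \eqref{eq.distinct} the four curves $g\Gamma$ are distinct, so their sum is $\pi^*\Delta$. At a point of $\Gamma\cap g_1\Gamma$ the kernel of $d\tilde\alpha$ is spanned by $(0,\,1,\,0)$; so, if such a point exists, $[u]\in\Sigma_2$ by \eqref{eq.theta}. In the same way, if $\Gamma$ meets $g_2\Gamma$ then $[u]\in\Sigma_1$. By condition $(c)$, one of the numbers $\Gamma\cdot g_1\Gamma$ and $\Gamma\cdot g_2\Gamma$ is zero. Since $g_1\Gamma\equiv g_2\Gamma$ by Proposition \ref{prop.NS}, both are zero.

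The same proposition gives $\Gamma^2=\Gamma\cdot g_1g_2\Gamma\ge0$. The classes $\Gamma$ and $g_1\Gamma$ are orthogonal and have the same square, so $\Gamma^2=0$ by the Index Theorem. Thus the four curves $g\Gamma$ are pairwise disjoint and $\Delta^2=0$. Now \eqref{eq.incl} and \eqref{eq.Z} yield
\[
4K_S\Delta=\sum_{g\in G}\wR\cdot g\Gamma\ \le\ \mathrm{length}\,\pi^{-1}(Z)=16 .
\]
So $K_S\Delta\le4$ and $\Delta^2=0$, against Proposition \ref{prop.curves}.

\medskip
\emph{Case 2: $c_1c_2=0$.} We treat the case $c_2=0$; for the other one, exchange the indices. Let $D$ be the zero locus of
\[
\theta_2\wedge\alpha^*\omega\in H^0(S,\,\omega_S\otimes\alpha^*\mQ_2).
\]
At $p\in R$ the form $\alpha^*\omega$ vanishes on $\kappa_p$. So $p\in D$ if and only if $p\in Z$ or $\theta_2|_{\kappa_p}=0$, that is, as sets,
\[
D\cap R=\ell^{-1}(\Sigma_2\cup\{[u]\}).
\]
Hence $D$ is a divisor, numerically equivalent to $K_S$, with no component in common with $R$. It contains $\Delta$, since $\theta_2$ and $\tilde\alpha^*\omega$ both vanish on $v$. It also has some other component, because $\Delta\cap R\subset\ell^{-1}([u])$ while $\Sigma_2$ has two elements. As $K_SD=8$, Proposition \ref{prop.curves} gives
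\[
D=\Delta+\Delta',\qquad 2\Delta\equiv2\Delta'\equiv K_S ,
\]
with $\Delta'$ irreducible.

Suppose $c_1\neq0$. By \eqref{eq.distinct}, the curve $g_1\Gamma$ is different from $\Gamma$ and from $g_2\Gamma$. So in the \'etale double cover $S'=\wS/\langle g_2\rangle$ of $S$ the preimage of $\Delta$ has two components $\Delta_+$ and $\Delta_-$. They are exchanged by $g_1g_2$, hence numerically equivalent. It follows that $\Delta_+^2=1$ and $K_{S'}\Delta_+=4$. This is impossible, as $\Delta_+^2+K_{S'}\Delta_+$ must be even.

Therefore $c_1=0$. Now $v$ is $G$-invariant, so it descends to a section of $T_S|_\Delta$, and the contraction argument above gives $\Delta\cap R\subset Z$ as schemes. Both have length $4$, so $\oo_R(\Delta)=\oo_R(Z)$. Consider the sequence
\[
0\lr\oo_S(\Delta-K_S)\lr\oo_S(\Delta)\lr\oo_R(Z)\lr0 .
\]
The divisor $K_S-\Delta$ is ample, so Kodaira vanishing and \eqref{eq.Z} give $h^0(S,\,\oo_S(\Delta))\ge2$. On the other hand $h^0(S,\,\omega_S\otimes\alpha^*\mQ_2)=2$ by \eqref{eq.coh}. Thus $\Delta'$ is a fixed component of $|D|$, and both $\theta_2\wedge\alpha^*\omega$ and $\theta_2\wedge\alpha^*\omega'$ vanish along it. Since $\Delta'\not\subset R$, the form $\theta_2$ itself vanishes along $\Delta'$. It is non-zero by \eqref{eq.theta}, so
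\[
H^0(S,\,\Omega^1_S(-\Delta')\otimes\alpha^*\mQ_2)\neq0 .
\]
As $\Delta'$ is ample, this contradicts the Akizuki--Nakano vanishing theorem.

\medskip
So the Gauss map is finite. Hence $\Omega^1_{\wS}=\pi^*\Omega^1_S$ is ample, and so is $\Omega^1_S$.
\end{proof}

\section{The moduli space} \label{sec.mod}

As in \cite{PP13}, we study the deformations of $S$ through the normal sheaf of a finite cover. Here that sheaf can be read off from the product $X$.

\begin{proposition} \label{prop.def}
Let $S$ be associated with any trigonal datum. Then the Kuranishi space of $S$ is smooth of dimension $2$, and every small deformation of $S$ comes from a deformation of the datum.
\end{proposition}
\begin{proof}
Let $N_i\subset H^1(A,\,T_A)$ be the hyperplane of first-order deformations along which the class of $C_i$ stays of type $(1,1)$. The pairing $H^1(A,\,T_A)\times H^{1,1}(A)\to H^{0,2}(A)$ is perfect, so $N_1\cap N_2$ has dimension $2$.

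Let $\mN_f$ and $\mN_\alpha$ be the cokernels of $T_X\to f^*T_A$ and $T_S\to\alpha^*T_A$. Under the isomorphism $R\cong R_X$, they are the same quotient of $T_oA\otimes\oo_R$, namely the quotient by the line $\ell$. By the K\"unneth formula, the map $H^1(X,\,T_X)\to H^1(X,\,f^*T_A)$ is the direct sum of the two maps
\[
H^1(C_i,\,T_{C_i})\lr H^1(C_i,\,T_A|_{C_i})\cong H^1(A,\,T_A).
\]
By the infinitesimal Torelli theorem in genus $2$, the $i$-th map is injective with image $N_i$. So $H^0(A,\,T_A)\to H^0(\mN_f)$ is an isomorphism, and the kernel of $H^1(A,\,T_A)\to H^1(\mN_f)$ is $N_1\cap N_2$. Since $q(S)=2$, we also have an exact sequence
\[
H^0(A,\,T_A)\lr H^0(\mN_\alpha)\lr H^1(S,\,T_S)\lr H^1(A,\,T_A)\lr H^1(\mN_\alpha).
\]
It follows that $H^1(S,\,T_S)$ maps isomorphically onto $N_1\cap N_2$.

The locus in the Kuranishi space of $A$ where both classes $C_i$ stay of type $(1,1)$ is a smooth germ $\mathcal{B}$ with tangent space $N_1\cap N_2$. Over $\mathcal{B}$ the principal polarizations deform, hence so do the smooth curves $C_i$, and $\mQ$ deforms too. The construction of $S$ and the local model \eqref{eq.local} apply unchanged over $\mathcal{B}$, and give a smooth family of surfaces. Its Kodaira--Spencer map, composed with $H^1(S,\,T_S)\cong N_1\cap N_2$, is the identity. So this is the Kuranishi family of $S$.
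\end{proof}

A general deformation of our example also produces a surface of positive signature.

\begin{proposition} \label{prop.Y}
Take a general small deformation of the datum of Proposition \emph{\ref{prop.example}}, and let $Y\to A$ be the Galois closure of $f$. Then $Y$ is smooth, $\Omega^1_Y$ is ample, $K_Y^2=60$ and $c_2(Y)=24$.
\end{proposition}
\begin{proof}
The bundle $\Omega^1_S$ is still ample, by openness. We claim that $R_X$ is smooth, that is, no tangent direction at a Weierstrass point of $C_1$ is also one for $C_2$. The endomorphism $\varphi=\phi_{C_1}^{-1}\phi_{C_2}-2$ deforms, and $C_2$ remains a translate of $\varphi(C_1)$. By the proof of Proposition \ref{prop.example}, the only coincidence on the central fibre is the direction $\infty$. If it persists, this direction is fixed by $d\varphi$, so an eigenform of $\varphi$ has a double zero on $C_1$. By McMullen \cite{Mc05}, the genus $2$ curves with real multiplication by a given quadratic order and having an eigenform with a double zero form a locus of dimension $1$. Since $C_1$ varies with two moduli, the claim follows.

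As $R_X$ is reduced, the monodromy group of $f$ contains a transposition. So $Y$ is the normalization of $A$ in the space of orderings $(x_1,\,x_2,\,x_3)$ of the fibres of $f$ over $U$. Near a point of simple ramification, $Y$ is locally isomorphic to $X$ through one of the three projections. Near a point of total ramification, $df$ has rank $1$, so $X$ has an equation $t^3+bt+c=0$, where $b$ and $c$ are functions on $A$. The smoothness of $X$ and of $R_X=\{3t^2+b=0\}$ implies that $(b,\,c)$ are local coordinates. Then $Y$ is locally the plane $t_1+t_2+t_3=0$ of ordered roots. In all cases $Y$ is smooth and $Y\to X^3$ is an immersion.

The double cover $Y\to X$ is branched along $f^*f_*R_X-2R_X\equiv2(f^*H-K_X)$. Since $(f^*H)^2=30$ and $K_X\cdot f^*H=20$, we obtain
\[
K_Y^2=2(f^*H)^2=60,\qquad \chi(\oo_Y)=2+\tfrac12(f^*H-K_X)\cdot f^*H=7,
\]
hence $c_2(Y)=24$.

Let $Y'$ be the normalization of $Y\times_AS$. By \eqref{eq.local}, the map $Y'\to Y$ is \'etale. A general point of $Y'$ is an ordered fibre together with a choice of signs $s$. It determines four points of $S$: the choice $s$ and, for $j=1,\,2,\,3$, the choice agreeing with $s$ at $x_j$ only. This gives four finite maps $q_0,\ldots,q_3\colon Y'\to S$. In the local model \eqref{eq.local} they are, in some order, the map $Y\to A$ and the three projections $Y\to X$. So $Y'\to S^4$ is an immersion, and $\Omega^1_{Y'}$ is a quotient of the ample bundle $\bigoplus_j q_j^*\Omega^1_S$. Therefore $\Omega^1_{Y'}$ is ample, and so is $\Omega^1_Y$.
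\end{proof}

\begin{theorem} \label{thm.B}
Statements $(i)$--$(iv)$ of Theorem \emph{B} hold.
\end{theorem}
\begin{proof}
$\boldsymbol{(i)}$ Let $S$ be associated with the datum of Proposition \ref{prop.example}. By Proposition \ref{prop.def} it lies on a unique irreducible component of the moduli space, which is generically smooth of dimension $2$. The claim follows from Theorem \ref{thm.A} and the openness of ampleness.

$\boldsymbol{(ii)}$ A surface with ample cotangent bundle is minimal of general type. Noether's formula and the Bogomolov--Miyaoka--Yau inequality give
\[
12\le12\chi=c_1^2+c_2\le4c_2 .
\]
So $c_2\ge3$, and $c_2=3$ forces $c_1^2=9$. In that case the surface is a ball quotient by Yau's theorem, and hence rigid. The surfaces in $(i)$ have $c_2=4$, are not rigid, and are not ball quotients.

$\boldsymbol{(iii)}$ If $c_1^2=2c_2$, Noether's formula gives $(c_1^2,\,c_2)=(8\chi,\,4\chi)$ with $\chi\ge1$. Conversely, since $q(S)>0$, the surface $S$ has a connected \'etale cover of every degree $n$. Such a cover has ample cotangent bundle and Chern numbers $(8n,\,4n)$.

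$\boldsymbol{(iv)}$ The surfaces $Y$ of Proposition \ref{prop.Y} dominate $C_1$, which varies with two moduli. A fixed surface dominates only finitely many curves of genus $2$, so the surfaces $Y$ vary with two moduli as well.
\end{proof}

\end{document}
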